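# A short proof of the duality between universal coacting and acting Hopf monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agore, Gordienko and Vercruysse proved that, in a pre-rigid symmetric monoidal category satisfying certain injectivity conditions, the finite dual of the universal Hopf monoid coacting on an Ω-magma is the universal acting Hopf monoid. We give a short, self-contained proof of this theorem and of its companions for measurings and bimonoids. Every action in the relevant class comes from a coaction of the finite dual, so one universal property passes directly to the other. The proof needs fewer existence hypotheses than the original, and it works for an arbitrary braiding.

## 1. The theorem

We follow [1]. Let $\mathcal C$ be a braided monoidal category with unit $I$ and braiding $c$. By coherence we treat it as strict.

**Measurings.** An *Ω-magma* is an object $A$ with a morphism $\omega_A\colon A^{\otimes m}\to A^{\otimes n}$ for each $\omega\in\Omega$, where $m,n\ge0$ depend on $\omega$. Let $P$ be a comonoid and $Q$ a monoid. For $\psi\colon P\otimes X\to Y$ and $\rho\colon X\to Y\otimes Q$, and for $\psi',\rho'$ of the same form with $X',Y'$, put
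$$\psi\mathbin{\tilde\otimes}\psi'=(\psi\otimes\psi')(1\otimes c_{P,X}\otimes1)(\Delta\otimes1\otimes1),$$
$$\rho\mathbin{\tilde\otimes}\rho'=(1\otimes1\otimes\mu)(1\otimes c_{Q,Y'}\otimes1)(\rho\otimes\rho').$$
These products are associative, with units $\varepsilon$ and $u$. Write $\psi^{(n)}$ and $\rho^{(n)}$ for the powers. Given Ω-magmas $A,B$, we call $\psi\colon P\otimes A\to B$ a *measuring*, and $\rho\colon A\to B\otimes Q$ a *comeasuring*, if for every $\omega$
$$\psi^{(n)}(1\otimes\omega_A)=\omega_B\psi^{(m)},\qquad\text{respectively}\qquad\rho^{(n)}\omega_A=(\omega_B\otimes1)\rho^{(m)}.$$
A morphism $\psi\to\psi'$ is a comonoid morphism $f$ with $\psi=\psi'(f\otimes1)$. A morphism $\rho\to\rho'$ is a monoid morphism $h$ with $\rho'=(1\otimes h)\rho$.

A *(co)action* is a (co)measuring from $A$ to itself that is also a (co)module structure over a bimonoid. It is *Hopf* if that bimonoid has an antipode. Morphisms of (co)actions are required to be bimonoid morphisms.

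**Duals.** Assume that $\mathcal C$ is *pre-rigid*: each $M$ has a morphism $\mathrm{ev}_M\colon M^*\otimes M\to I$ such that every morphism $X\otimes M\to I$ equals $\mathrm{ev}_M(f\otimes1)$ for a unique $f$. This defines a contravariant functor $(-)^*$. Define $\alpha_M\colon M\to M^{**}$ and $\theta_{M,N}\colon M^*\otimes N^*\to(M\otimes N)^*$ by
$$\mathrm{ev}_{M^*}(\alpha_M\otimes1)c_{M^*,M}=\mathrm{ev}_M,\qquad \mathrm{ev}_{M\otimes N}(\theta_{M,N}\otimes1)=(\mathrm{ev}_M\otimes\mathrm{ev}_N)(1\otimes c_{M,N^*}^{-1}\otimes1).$$
For a comonoid $P$, the object $P^*$ is a monoid with multiplication $\Delta^*\theta_{P,P}$ and unit the transpose of $\varepsilon$.

We say that *finite duals exist* if there is an adjunction $\mathsf{Mon}(Q,P^*)\cong\mathsf{Comon}(P,Q^\circ)$. Its unit $\eta\colon Q\to Q^{\circ*}$ determines $\varkappa_Q\colon Q^\circ\to Q^*$ through
$$e_Q:=\mathrm{ev}_{Q^\circ}(\eta\otimes1)c_{Q^\circ,Q}=\mathrm{ev}_Q(\varkappa_Q\otimes1).$$
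For $\rho\colon A\to B\otimes Q$ put
$$\rho^\vee=(1\otimes\mathrm{ev}_Q)(c_{Q^*,B}\otimes1)(1\otimes\rho),\qquad \rho^\circ=\rho^\vee(\varkappa_Q\otimes1),$$
the latter when $Q$ is a monoid.

**Universal objects.** Fix a *tensor epimorphism* $\rho_U\colon A\to B\otimes U$, meaning that $g\mapsto(1\otimes g)\rho_U$ is injective on morphisms out of $U$. Morphisms of the form $(1\otimes g)\rho_U$ or $\rho_U^\vee(f\otimes1)$ are called *admissible*. For (co)actions, [1] requires $g$ to be a comonoid morphism and $f$ a monoid morphism. This is automatic, as we check in §5.

A comeasuring, coaction or Hopf coaction is *universal* if it is initial among the admissible ones of its kind. A measuring, action or Hopf action is *universal* if it is terminal among the admissible ones of its kind.

**Theorem.** *Let $\mathcal C$ be a pre-rigid braided monoidal category in which finite duals exist and all $\alpha_M\otimes1_N$ and $\theta_{M,N}$ are monomorphisms.*

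**(a)** *If $\rho\colon A\to B\otimes Q$ is a universal comeasuring, then $\rho^\circ$ is a universal measuring.*

*Now suppose that $A=B$, that $U$ is a comonoid, and that $\rho_U$ is a comodule structure.*

**(b)** *In the situation of (a), $Q$ and $Q^\circ$ are bimonoids, $\rho$ is a universal coaction, and $\rho^\circ$ is a universal action. If $j\colon Q\to H$ is a Hopf envelope, that is, a reflection of $Q$ into Hopf monoids, then $(1\otimes j)\rho$ is a universal Hopf coaction.*

**(c)** *Suppose that $\varkappa_K$ is a monomorphism for every Hopf monoid $K$. If $\rho\colon A\to A\otimes H$ is a universal Hopf coaction, then $H^\circ$ is a Hopf monoid and $\rho^\circ$ is a universal Hopf action.*

The unique morphism between two terminal objects is invertible. Hence, in the notation of [1], the canonical comparison morphisms
$$\mathcal A^\square(\rho_U)^\circ\to{}_\square\mathcal C(\rho_U^\vee),\qquad \mathcal B^\square(\rho_U)^\circ\to{}_\square\mathcal B(\rho_U^\vee),\qquad \mathcal H^\square(\rho_U)^\circ\to{}_\square\mathcal H(\rho_U^\vee)$$
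are isomorphisms of comonoids, bimonoids and Hopf monoids respectively. These are the three main duality theorems [1, Theorems 3.24, 3.32 and 3.35].

### Previous work

Tambara [10, Remark 1.3] proved (a) for algebras over a field, under a finite-dimensionality assumption. Agore, Gordienko and Vercruysse obtained all three dualities over a field in [2], and in monoidal categories in [1]. To my knowledge, [1] contains the only previous proof in this generality.

That proof passes from measurings to bimonoids and then to Hopf monoids, on both the acting and the coacting side. It uses eighteen preliminary statements (3.4–3.15, 3.22, 3.23 and 3.28–3.31). It also imports the monoidal structures on $(-)^*$ from [4], an adjunction-lifting theorem [6, Theorem 2.7], an antipode theorem [8, Proposition 31], and four existence theorems from [3].

### What is new

We prove (c) directly, by the same short argument as (a), without using (a) or (b). This rests on a cancellation lemma for arbitrary nondegenerate pairings. Working with pairings also replaces the diagram chases by one interchange law. None of the results listed above is used.

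The statement is stronger in three respects.

- Parts (b) and (c) do not require symmetry, a restriction noted in [1, §5]. They therefore apply to modules over any quasitriangular Hopf algebra, for which the remaining hypotheses on $\mathcal C$ are verified there.
- The existence of the universal measuring is a conclusion, and no right adjoint to the inclusion of Hopf monoids in bimonoids is needed.
- Part (c) needs neither the universal comeasuring nor Hopf envelopes. The existence of the universal Hopf coaction suffices.

The outline of (a) is Tambara's. Obtaining a multiplication from terminality goes back to Sweedler [9, Chapter VII]. The notation of §2 is that of the "Para construction"; see [5]. Lemma 2 extends [1, Lemma 3.7], and §4 proves braided forms of the required results of [6, 8].

Besides coherence, we use the following standard facts [7].

- Monoids and comonoids in $\mathcal C$ form monoidal categories. Bimonoids are the comonoids in the former, or equivalently the monoids in the latter.
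- Replacing $\Delta$ by $c\Delta$ is an automorphism of the category of comonoids.
- An antipode satisfies $S\mu=\mu c(S\otimes S)$ and $Su=u$.

## 2. Morphisms with parameters

Regard $\psi\colon P\otimes X\to Y$ as a *family* $X\rightsquigarrow Y$ with parameter $P$. Ordinary morphisms are families with parameter $I$. If $\phi\colon Y\rightsquigarrow Z$ has parameter $R$, if $\psi'\colon X'\rightsquigarrow Y'$ has parameter $P'$, and if $f$ is a morphism into $P$, put
$$\psi[f]=\psi(f\otimes1),\qquad\phi\bullet\psi=\phi(1_R\otimes\psi),\qquad\psi\boxtimes\psi'=(\psi\otimes\psi')(1\otimes c_{P',X}\otimes1).$$
The last two have parameters $R\otimes P$ and $P\otimes P'$. Juxtaposition always means ordinary composition and binds most tightly.

The operations $\bullet$ and $\boxtimes$ are associative and extend composition and $\otimes$. They commute with substitution:
$$\phi[g]\bullet\psi[f]=(\phi\bullet\psi)[g\otimes f],\qquad \psi[f]\boxtimes\psi'[f']=(\psi\boxtimes\psi')[f\otimes f'].$$
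They satisfy the interchange law
$$(\phi\boxtimes\phi')\bullet(\psi\boxtimes\psi')=\bigl((\phi\bullet\psi)\boxtimes(\phi'\bullet\psi')\bigr)[1\otimes c_{R',P}\otimes1].\tag{1}$$
Indeed, by naturality and the hexagon axioms, both sides equal
$$\bigl((\phi\bullet\psi)\otimes(\phi'\bullet\psi')\bigr)(1\otimes c_{R',X}\otimes1)(1_R\otimes c_{R',P}\otimes c_{P',X}\otimes1_{X'}).$$
The substitution in (1) disappears when $\phi'$ or $\psi$ is ordinary.

A *pairing* is a morphism $p\colon P\otimes Q\to I$, that is, a family $Q\rightsquigarrow I$. It satisfies
$$\phi\bullet(1_Y\boxtimes p)=\phi\boxtimes p,\qquad\phi\bullet(p\boxtimes1_Y)=(p\boxtimes\phi)[c_{R,P}],\qquad(1_Y\boxtimes p)\bullet c_{Q,Y}=p\boxtimes1_Y.\tag{2}$$
The first two identities follow from (1) on writing $\phi=\phi\boxtimes1_I=1_I\boxtimes\phi$. The third is naturality of $c_{-,Y}$ with respect to $p$.

For $\rho\colon X\to Y\otimes Q$, define the *contraction*
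$$p\triangleright\rho=(1_Y\boxtimes p)\bullet\rho.$$
In vector spaces this is $x\otimes a\mapsto a_{(0)}\,p(x,a_{(1)})$. Thus $\rho^\vee=\mathrm{ev}_Q\triangleright\rho$ and $\rho^\circ=e_Q\triangleright\rho$. For ordinary $f,g,a,b$, and whenever the expressions are defined, (1) and (2) give
$$p[f]\triangleright\rho=(p\triangleright\rho)[f],\quad(p\bullet g)\triangleright\rho=p\triangleright(1\otimes g)\rho,\quad b\bullet(p\triangleright\rho)\bullet a=p\triangleright(b\otimes1)\rho a,\tag{3}$$
$$(p\triangleright\rho)\bullet(p'\triangleright\rho')=(p\boxtimes p')\triangleright(\rho\otimes1)\rho',\tag{4}$$
$$(p\triangleright\rho)\boxtimes(p'\triangleright\rho')=(p\boxtimes p')\triangleright(1\otimes c_{Q,Y'}\otimes1)(\rho\otimes\rho').\tag{5}$$
Both sides of (4) equal $((p\triangleright\rho)\boxtimes p')\bullet\rho'$. Both sides of (5) equal $(1\boxtimes p\boxtimes1\boxtimes p')\bullet(\rho\otimes\rho')$.

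If $Q$ is a comonoid, *convolution* $p*p'=(p\boxtimes p')\bullet\Delta$ is associative with unit $\varepsilon$. For a comodule structure $\rho$, equations (3) and (4) give
$$(p\triangleright\rho)\bullet(p'\triangleright\rho)=(p*p')\triangleright\rho,\qquad\varepsilon\triangleright\rho=1.\tag{6}$$

We consider two conditions on a pairing $p\colon P\otimes Q\to I$.

- **(R)** $P$ is a comonoid, $Q$ is a monoid, $p\bullet\mu=(p\boxtimes p)[\Delta]$ and $p\bullet u=\varepsilon$.
- **(L)** $P$ is a monoid, $Q$ is a comonoid, $p[\mu]=(p\boxtimes p)\bullet\Delta$ and $p[u]=\varepsilon$.

We speak of *R-pairings* and *L-pairings*. A *bimonoid pairing* is a pairing of bimonoids satisfying both conditions. An R-pairing is exactly a measuring from the magma $(Q,\mu,u)$ to the trivial monoid $I$.

**Lemma 1.**

1. *If $\phi,\psi$ are composable measurings, then $\phi\bullet\psi$ is a measuring. If $\rho,\rho'$ are composable comeasurings, then $(\rho\otimes1)\rho'$ is a comeasuring.*
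2. *Let $p$ be an R-pairing. If $\rho$ is a comeasuring, then $p\triangleright\rho$ is a measuring. The converse holds if $p\triangleright(-)$ is injective on every $\mathcal C(X,Y\otimes Q)$.*

*Proof.* For the first part, the comultiplication of $R\otimes P$ is $(1\otimes c_{R,P}\otimes1)(\Delta\otimes\Delta)$. So (1) gives $(\phi\bullet\psi)^{(n)}=\phi^{(n)}\bullet\psi^{(n)}$ by induction on $n\ge0$. Move $\omega$ past the two factors in turn. The assertion about comeasurings is the same assertion with all arrows and the order of tensor factors reversed.

For the second part, (5), (R) and (3) give
$$(p\triangleright\rho)\mathbin{\tilde\otimes}(p\triangleright\rho')=p\triangleright(\rho\mathbin{\tilde\otimes}\rho'),\qquad p\triangleright u=\varepsilon.$$
Hence $(p\triangleright\rho)^{(n)}=p\triangleright\rho^{(n)}$. By (3), contraction with $p$ takes the two sides of each comeasuring equation to the two sides of the corresponding measuring equation. ∎

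## 3. Cancelling a pairing

Call a pairing $p$ *left nondegenerate* if $f\mapsto p[f]$ is injective, and *right nondegenerate* if $g\mapsto p\bullet g$ is injective. Here $f$ and $g$ range over ordinary morphisms with any given source. Thus $e_Q$ is left nondegenerate exactly when $\varkappa_Q$ is a monomorphism.

Let $\mathbin{\bar\boxtimes}$ denote $\boxtimes$ formed with the inverse braiding. For pairings $q\colon X\otimes K\to I$ and $q'\colon X'\otimes K'\to I$, we have
$$(qc_{K,X})\boxtimes(q'c_{K',X'})=(q\mathbin{\bar\boxtimes}q')\,c_{K\otimes K',X\otimes X'},\tag{7}$$
because the last braiding equals $(1\otimes c_{K,X'}\otimes1)(c_{K,X}\otimes c_{K',X'})(1\otimes c_{K',X}\otimes1)$.

Put $d_M=\mathrm{ev}_Mc_{M,M^*}$. Since $d_M\bullet g=\mathrm{ev}_M(g\otimes1)c_{M,X}$, every pairing $M\otimes X\to I$ equals $d_M\bullet g$ for a unique $g\colon X\to M^*$. Using (7) for $\theta$, the definitions of §1 become
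$$d_{M^*}\bullet\alpha_M=\mathrm{ev}_M,\quad d_{M\otimes N}\bullet\theta_{M,N}=d_M\boxtimes d_N,\quad d_M\bullet f^*=d_N[f],\quad d_{Q^\circ}\bullet\eta=e_Q,\tag{8}$$
where $f\colon M\to N$.

**Lemma 2.** *If $d\colon P\otimes D\to I$ is right nondegenerate, then $\sigma\mapsto d\triangleright\sigma$ is injective on every $\mathcal C(X,Y\otimes D)$.*

*Proof.* Consider the "matrix coefficients" $\bar\sigma=(\mathrm{ev}_Y\boxtimes1_D)\bullet\sigma\colon Y^*\otimes X\to D$. For every pairing $q\colon R\otimes D\to I$, equation (2) gives
$$q(1_R\otimes\bar\sigma)=\bigl((\mathrm{ev}_Y\boxtimes q)\bullet\sigma\bigr)[c_{R,Y^*}]=\bigl(\mathrm{ev}_Y\bullet(q\triangleright\sigma)\bigr)[c_{R,Y^*}].$$
Taking $q=d$ shows that $d\triangleright\sigma$ determines $\bar\sigma$. Taking $q=\mathrm{ev}_D$ shows that $\bar\sigma$ determines
$$(\mathrm{ev}_Y\boxtimes\mathrm{ev}_D)\bullet\sigma\overset{(8)}{=}d_{Y^*\otimes D^*}\bullet\theta_{Y^*,D^*}(\alpha_Y\otimes1)(1\otimes\alpha_D)\sigma.$$
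This determines $\sigma$, because $\theta$, $\alpha_Y\otimes1$ and $1\otimes\alpha_D=c^{-1}(\alpha_D\otimes1)c$ are monomorphisms. ∎

## 4. Finite duals

Let $P$ be a comonoid and $Q$ a monoid. By (8), $d_P$ is an R-pairing. For $h\colon Q\to P^*$, applying $d_P\bullet(-)$ turns the equations $h\mu=\mu(h\otimes h)$ and $hu=u$ into condition (R) for $d_P\bullet h$. So monoid morphisms $Q\to P^*$ correspond to R-pairings.

The adjunction sends $f\colon P\to Q^\circ$ to $h=f^*\eta$. By (8), the relation $e_Q[f]=p=d_P\bullet h$ therefore gives bijections
$$\mathsf{Comon}(P,Q^\circ)\cong\{\text{R-pairings }P\otimes Q\to I\}\cong\mathsf{Mon}(Q,P^*).\tag{9}$$
In particular, $e_Q$ is terminal among R-pairings with second factor $Q$.

We will use the following principle and its dual.

> **(T)** A terminal object of a monoidal category has a unique monoid structure, and with it is terminal among monoids.

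It holds because the structure morphisms, and both sides of every required equation, have the terminal object as codomain.

**Lemma 3.** *In any braided monoidal category, let $Q$ be a bimonoid and let $e\colon E\otimes Q\to I$ be a terminal R-pairing.*

1. *The comonoid $E$ has a unique bimonoid structure making $e$ a bimonoid pairing. Every bimonoid pairing $K\otimes Q\to I$ equals $e[f]$ for a unique bimonoid morphism $f$.*
2. *If $Q$ is Hopf and $e$ is left nondegenerate, then $E$ is Hopf.*

*Proof.* The morphism $\Delta_Q$ is a comeasuring from $(Q,\mu,u)$ to itself, and $p*p'=p\bullet(p'\triangleright\Delta_Q)$ by (2). By Lemma 1, the R-pairings with second factor $Q$ therefore form a monoidal category under convolution. Its monoids are exactly the bimonoid pairings. Now (T) proves the first part.

For the second part, (2) gives
$$(e\boxtimes e)\bullet c_{Q,Q}=e\bullet(e\boxtimes1_Q)=(e\boxtimes e)[c_{E,E}].$$
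Together with $S\mu=\mu c(S\otimes S)$ and $Su=u$, this shows that $e\bullet S$ is an R-pairing for the comonoid $(E,c\Delta,\varepsilon)$. Hence $e\bullet S=e[S']$ for some $S'\colon E\to E$. Using (L) and then (R),
$$e[\mu(S'\otimes1)\Delta]=(e\boxtimes e)[\Delta]\bullet(S\otimes1)\Delta=e\bullet\mu(S\otimes1)\Delta=\varepsilon\otimes\varepsilon=e[u\varepsilon].$$
The same computation holds with $1\otimes S'$ and $1\otimes S$. By nondegeneracy, $S'$ is an antipode. ∎

For symmetric $\mathcal C$ this is the bimonoid structure on $Q^\circ$ used in [1, 6]. There the multiplication is adjoint to $\theta(\eta\otimes\eta)\Delta$, which by (8) and (9) means $e_Q[\mu]=e_Q*e_Q$.

We also need the finite dual on the other side.

**Lemma 4.** *Let $K$ be a Hopf monoid with $\varkappa_K$ a monomorphism. There are a Hopf monoid $D$ and a right nondegenerate bimonoid pairing $d\colon K\otimes D\to I$ such that $g\mapsto d\bullet g$ gives bijections*
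$$\mathsf{Comon}(X,D)\cong\{\text{L-pairings }K\otimes X\to I\},\qquad\mathsf{Bimon}(H,D)\cong\{\text{bimonoid pairings }K\otimes H\to I\}.$$

*Proof.* We claim that $p=qc_{K,X}$ is an L-pairing for the comonoid $(X,\Delta)$ exactly when $q\colon X\otimes K\to I$ is an R-pairing for $(X,c^2\Delta)$. For symmetric $\mathcal C$ this is immediate.

In general, apply (2) to the braiding and to its inverse:
$$(q\boxtimes q)[c]=q(1\otimes q\otimes1)=(q\mathbin{\bar\boxtimes}q)[c^{-1}].$$
Thus $q\mathbin{\bar\boxtimes}q=(q\boxtimes q)[c^2]$. Equation (7) and naturality now give
$$(p\boxtimes p)\bullet\Delta=(q\boxtimes q)[c^2\Delta]\,c_{K\otimes K,X},\qquad p[\mu]=(q\bullet\mu)\,c_{K\otimes K,X},\qquad p[u]=q\bullet u,$$
which proves the claim.

Take $D=(K^\circ,c^{-2}\Delta,\varepsilon)$ and $d=e_Kc_{K,K^\circ}$. Since $d\bullet g=e_K[g]\,c_{K,X}$, the pairing $d$ is right nondegenerate. By (9) and the claim, it gives the first bijection.

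Finally, reverse the tensor product of $\mathcal C$, using the braiding $c^{\mathrm{rev}}_{X,Y}=c_{Y,X}$. This leaves bimonoids and antipodes unchanged, and exchanges (L) with (R) and left with right nondegeneracy. Lemma 3 in the reversed category gives the remaining assertions. ∎

## 5. Proof of the theorem

**Admissibility.** By (3) and pre-rigidity, the admissible morphisms $P\otimes A\to B$ are those of the form $\psi=s\triangleright\rho_U$, with $s\colon P\otimes U\to I$ a pairing. Here $s$ is unique. Indeed, write $s=d_P\bullet g$. Then $\psi=d_P\triangleright(1\otimes g)\rho_U$ determines $(1\otimes g)\rho_U$ by Lemma 2, and hence determines $g$.

Suppose that $\rho_U$ is a comodule structure. By (3) and (6), the module axioms for $\psi$ read
$$s[\mu]\triangleright\rho_U=(s*s)\triangleright\rho_U,\qquad s[u]\triangleright\rho_U=\varepsilon\triangleright\rho_U.$$
So *$\psi$ is a module structure exactly when $s$ is an L-pairing*. For symmetric $\mathcal C$, this says that the corresponding morphism $P\to U^*$ is a monoid morphism. Likewise, cancelling $\rho_U$ from the comodule axioms for $(1\otimes g)\rho_U$ leaves $\Delta g=(g\otimes g)\Delta$ and $\varepsilon g=\varepsilon$. Our notion of admissibility thus agrees with that of [1].

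**The common step.** If $\rho\colon A\to B\otimes Q$ is an admissible comeasuring, then $\rho^\circ=e_Q\triangleright\rho$ is an admissible measuring, by (3) and Lemma 1. If $\rho$ is a coaction, then $\rho^\circ$ is an action, by (6) and Lemma 3.

Suppose that $\psi=d\triangleright\sigma$ with $d$ right nondegenerate, and that $e_Q[f]=d\bullet h$. Then $\rho^\circ[f]=d\triangleright(1\otimes h)\rho$ by (3). Lemma 2 therefore gives
$$\rho^\circ[f]=\psi\quad\Longleftrightarrow\quad(1\otimes h)\rho=\sigma.\tag{10}$$

**Proof of (a).** Let $\psi=s\triangleright\rho_U$ be an admissible measuring by a comonoid $P$. Write $s=d_P\bullet g$ and put $\sigma=(1\otimes g)\rho_U$. Then $d_P\triangleright\sigma=\psi$, so $\sigma$ is an admissible comeasuring by Lemmas 1 and 2.

By (9) and (10), morphisms $\psi\to\rho^\circ$ correspond bijectively to morphisms $\rho\to\sigma$. There is exactly one of the latter, so $\rho^\circ$ is terminal.

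**Proof of (c).** By Lemma 3, $H^\circ$ is Hopf. Let $\psi=s\triangleright\rho_U$ be an admissible action of a Hopf monoid $K$, and take $D,d$ from Lemma 4. Since $s$ is an L-pairing, $s=d\bullet g$ for a comonoid morphism $g\colon U\to D$. Thus $\sigma=(1\otimes g)\rho_U$ is a comodule structure with $d\triangleright\sigma=\psi$. By Lemmas 1 and 2, it is an admissible Hopf coaction.

By Lemmas 3 and 4, the relation $e_H[f]=d\bullet h$ is a bijection between bimonoid morphisms $f\colon K\to H^\circ$ and $h\colon H\to D$. By (10), morphisms $\psi\to\rho^\circ$ correspond bijectively to morphisms $\rho\to\sigma$. There is exactly one of the latter, so $\rho^\circ$ is terminal.

**Proof of (b).** The admissible comeasurings from $A$ to itself form a monoidal category under $(\sigma,\sigma')\mapsto(\sigma\otimes1)\sigma'$, with unit $1_A=(1\otimes\varepsilon)\rho_U$. Indeed, the product is a comeasuring by Lemma 1. If $\sigma,\sigma'$ are induced from $\rho_U$ by $g,g'$, then their product is induced by $(g\otimes g')\Delta_U$.

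The comonoids in this category are exactly the admissible coactions. By the dual of (T), $Q$ is a bimonoid and $\rho$ is a universal coaction. For a Hopf envelope $j$, the universal property of $j$ then makes $(1\otimes j)\rho$ a universal Hopf coaction.

Similarly, by Lemma 1 and (6), the admissible measurings from $A$ to itself form a monoidal category under $\bullet$. Its monoids are exactly the admissible actions. The action $\rho^\circ$ is such a monoid, and its underlying object is terminal by (a). By (T), it is a universal action. ∎
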